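\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\large Decay of Electron Pair Correlations in the Three-Dimensional Hubbard Model beyond the Edge of the Hubbard Band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that the reduced density matrix $\rho_2$ of the strongly repulsive Hubbard model on the cubic lattice has no off-diagonal long-range order, for pairs of any range, spin and momentum, when the chemical potential lies between the Hubbard bands or enters one of them to a depth of at most $c\,t^{3/5}(T+t^2/U)^{2/5}$. Every temperature $T>0$ is allowed, and nothing is assumed about correlation lengths or magnetic order. Up to the constant, this is the depth at which the system becomes rich in holes. It follows that at a chemical potential whose ground state has hole density $\delta_0$, pairs do not condense above the temperature $C(t\delta_0^{5/3}+t^2/U)$.

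PACS numbers: 71.10.Fd, 74.20.-z, 05.30.Fk.
\end{abstract}

\newpage

Superconductivity in the Hubbard model would appear as off-diagonal long-range order (ODLRO) of the two-electron reduced density matrix $\rho_2$ \cite{Y}. At $T>0$ such order is excluded in one and two dimensions \cite{KT}. For three dimensions, Su and Zhao \cite{SZ} argued from the $\eta$-pairing algebra that on-site pairs have no ODLRO away from half filling. They had to assume that the truncated pair correlation decays at least like $|x|^{-3}$ away from critical points. This is not expected to hold in a phase with a Goldstone mode, which is the phase to be excluded.

Several unconditional results cover strong repulsion. At half filling, Kubo and Kishi \cite{KK} bounded the on-site pair susceptibility, and Fauseweh \cite{F} excluded ODLRO of all pairs in the ground state. Ueltschi \cite{U} proved clustering when $\beta t$ is small, and when $\beta t^2/U$ is small with the chemical potential well inside the Mott gap. For chemical potentials between the two Hubbard bands, Grover \cite{G} recently proved a charge gap, which excludes ODLRO in the ground state \cite{TW}, and exponential decay of the one-electron function at all temperatures. At low temperature none of these results allows the chemical potential to enter a band. We show here that all pair correlations decay exponentially up to a definite depth inside the bands.

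The Hamiltonian is
\begin{equation}
H=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+c^\dagger_{y\sigma}c_{x\sigma})+U\sum_x n_{x\uparrow}n_{x\downarrow}-\mu(N-M), \tag{1}
\end{equation}
with $t>0$, on a periodic cubic lattice of even side $L$. Here $M=L^3$ and $N$ is the electron number. Brackets denote the grand canonical average at $T=1/\beta$, and $Z$ is the partition function. By particle-hole symmetry it suffices to take $\mu\le U/2$. Put
\begin{equation}
\epsilon=6t-\mu,\qquad J=t^2/U,\qquad \Theta=T+J. \tag{2}
\end{equation}
Thus $\epsilon$ is the depth of $\mu$ below the top of the lower Hubbard band at $U=\infty$. The domain of \cite{G} lies in $\epsilon<0$.

Let $O$ be a product, in any order and with any spins, of two creation operators at $x,x'$ and two annihilation operators at $y,y'$. With distances measured in the maximum norm, let
\[
D=\min\{\max(|x-y|,|x'-y'|),\ \max(|x-y'|,|x'-y|)\}.
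\]
Our result is the following. \emph{There are absolute constants $c_1,U_0>0$ such that, if $U\ge U_0t$, $T>0$ and}
\begin{equation}
\epsilon\le c_1\,t^{3/5}\,\Theta^{2/5}, \tag{3}
\end{equation}
\emph{then, with $A$ and $\xi$ independent of $L$ and of the four sites,}
\begin{equation}
|\langle O\rangle|\le A\,e^{-D/\xi}. \tag{4}
\end{equation}
\emph{If $\Theta/t$ is below an absolute constant $\theta_0$, one may take $A=(t/\Theta)^5$ and $\xi$ of order $(t/\Theta)^{1/5}\ln^2(t/\Theta)$. These stay bounded as $T\to0$.}

By (4) the absolute row sums of $\rho_2$ are bounded independently of $L$, and hence so is its largest eigenvalue. There is therefore no ODLRO for pairs of any kind.

The scale in (3) comes from the familiar picture of ferromagnetic polarons and phase separation \cite{N,V,EKL}. A hole reaches the band edge only in a ferromagnetic region. A region of side $r$ costs a free energy $\Theta r^3$ and leaves the hole a kinetic energy $t/r^2$, and the two balance at $r^5\sim t/\Theta$. We turn this picture into operator inequalities, deduce that holes are rare everywhere, and then use a Peierls argument that tolerates the fermion signs. Below, $C$ and $c$ denote positive absolute constants.

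First we remove the virtual charge fluctuations. Replace $c_{x\sigma}$ by $(-1)^{x_1+x_2+x_3}c_{x\sigma}$, which reverses the sign of the hopping. Let $h_x$ and $d_x$ project on an empty and a doubly occupied site. We call both of these \emph{defects} and write
\[
q_x=h_x+d_x,\qquad \nu(X)=\sum_{x\in X}q_x,\qquad N_d=\sum_x d_x .
\]
The hopping on a bond $b=\{x,y\}$ is $j_b^0+j_b^++j_b^-$, where the three parts change $N_d$ by $0,1,-1$. The part $j^0_b$ has norm $t$ and vanishes unless $b$ holds exactly one defect, so
\begin{equation}
k_b=t(q_x+q_y)+j_b^0\ge0. \tag{5}
\end{equation}
Let $P_b$ project on the singlet of two singly occupied sites on $b$, and put $z=t/U$. An operator is \emph{local of size $u$} if it is a sum of self-adjoint, $N$-conserving terms of norm at most $Cu$, each supported in a set $X$ of diameter at most $C$, with at most $C$ terms meeting any site.

There is a unitary $\mathcal U$, made of boundedly many layers of local $N$-conserving unitaries, such that
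\begin{equation}
H'=\mathcal UH\mathcal U^\dagger=\sum_bk_b+\sum_x[-\epsilon h_x+(U-\mu-6t)d_x]-4J\sum_bP_b+V_1+V_2+W. \tag{6}
\end{equation}
Here $V_1,V_2,W$ are local of sizes $J,Jz,Jz^2$. The terms of $V_1$ and $V_2$ commute with $\nu(X)$, and those of $V_1$ vanish on $\nu(X)=0$.

This is the usual strong coupling transformation \cite{MGY}, and we include the argument. Apart from the $\mu$ term, suppose the Hamiltonian is $UN_d+E+Y$. Here $E$ is local of size $t$ with terms conserving $N_d$, and $Y$ is local of size $Uz^p$. Split each term $Y_X$ into parts $Y_X^{(m)}$ that change $N_d$ by $m$, and set $S_X=\sum_{m\ne0}Y_X^{(m)}/(mU)$. Conjugate by the product of the $e^{S_X}$, arranged in layers of disjoint supports. Since $[S_X,UN_d]=Y_X^{(0)}-Y_X$, Taylor's formula gives the same form again, with $E+\sum Y_X^{(0)}$ and $p+1$ in place of $E$ and $p$. We do this for $p=1,2,3$.

After the first step the remainder of size $J$ is $[S,j]+\frac12[S,[S,UN_d]]+[S',UN_d]$. Here $j$ is the total hopping, $S=(j^+-j^-)/U$, and $S'$ comes from the ordering of the factors. The part that conserves $N_d$ is $\sum[j_b^+,j_{b'}^-]/U$, summed over overlapping bonds. On states with no defect in $b\cup b'$, a term of this sum is $-4JP_b$ if $b=b'$ and zero otherwise. This proves (6).

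Next we bound the kinetic energy of holes in an arbitrary spin background. Let $B$ be a cube of large even side $r$, and let $K_B=\sum_{b\subset B}k_b$. On the states of $B$ with $n$ holes and no doubly occupied site we claim that, for an absolute constant $C_0\ge1$,
\begin{align}
\sum_{b\subset B}P_b&\le 6r^2+C_0r^5K_B/t &&(n=1), \tag{7}\\
K_B&\ge nt/(C_0r^2) &&(n\ge2). \tag{8}
\end{align}
The first is a quantitative form of Nagaoka's theorem \cite{N}. The second is an exclusion principle for the holes.

A permutation $\pi$ of $B$ acts by $c_{x\sigma}\mapsto c_{\pi(x)\sigma}$. Let $R(\pi)$ be the corresponding unitary that fixes the vacuum, multiplied by the sign of $\pi$. A transposition then exchanges the spins of two occupied sites and acts as $-1$ on two empty sites. Write $R_b$ for the transposition on $b$. Then $k_b=t(1-R_b)$ when $b$ contains a hole, and $k_b=0$ otherwise.

Fix a unit vector $\psi$ with $n$ holes. In the proof of (7) and (8), brackets denote its expectation values, and $e_b=(1-R_b)\psi$. For $b=\{x,y\}$,
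\begin{equation}
R_bh_x\psi-h_y\psi=-h_ye_b,\qquad \|h_ye_b\|^2\le2\langle k_b\rangle/t. \tag{9}
\end{equation}
Let $\gamma$ be a path $x_0,\dots,x_m$ with bonds $b_i=\{x_{i-1},x_i\}$, and let $R_\gamma=R_{b_m}\cdots R_{b_1}$. Let $\Xi$ be $1$, or $h_s$ for a site $s$ off the path. Iterating (9) gives
\begin{equation}
\|R_\gamma h_{x_0}\Xi\psi-h_{x_m}\Xi\psi\|\le\sum_i\|\Xi h_{x_i}e_{b_i}\|. \tag{10}
\end{equation}
A \emph{standard path} joins two sites by three straight segments, taken in a prescribed order of the directions. Its length is below $3r$. For a given order, a bond lies on at most $r^4$ standard paths.

Let $n=1$. For $b=\{u,v\}$ choose a plaquette of $B$ containing $b$, and a corner $w$ of it outside $b$. Carrying the hole from $w$ around the plaquette permutes the other three spins cyclically. The cyclic permutation is $1$ on total spin $3/2$ and has eigenvalues $e^{\pm2\pi i/3}$ on total spin $1/2$. Since $P_b$ vanishes on total spin $3/2$, (10) bounds $\|P_bh_w\psi\|^2$ by $C\sum\langle k_{b'}\rangle/t$, the sum being over the plaquette.

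Let $b$ point in direction $i$, and suppose that $x_i\ne u_i,v_i$. The standard path from $x$ to $w$ that takes direction $i$ last avoids $b$, so $R_\gamma$ commutes with $P_b$. Hence
\[
\|P_bh_x\psi\|\le\|P_bh_w\psi\|+\sum_{b'\in\gamma}(2\langle k_{b'}\rangle/t)^{1/2}.
\]
We square and sum over these $x$ and $b$. The first term gives at most $Cr^3\langle K_B\rangle/t$, and the second at most $Cr\cdot r^4\langle K_B\rangle/t$. For each $x$ at most $6r^2$ bonds were left out. Since $\sum_xh_x=1$, (7) follows.

Let $n\ge2$, and for $x\ne y$ put $\psi_{xy}=h_xh_y\psi$ and $f(x,y)=\|\psi_{xy}\|$. Then $\sum f^2=n(n-1)$. By (9) and $\sum_sh_s=n$, the squared changes of $f$ under the transposition $b$ sum to at most $Cn\langle k_b\rangle/t$.

The interchange process on a graph has the same spectral gap as the random walk on it \cite{CLR}. For $B$ this gap is at least $4/r^2$. Applied to functions of two labelled particles, it gives
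\begin{equation}
\sum_{x\ne y}(f-\bar f)^2\le Cr^2n\langle K_B\rangle/t, \tag{11}
\end{equation}
where $\bar f$ is the mean of $f$.

Take five cubes $B_0,\dots,B_4$ of side $s=\lfloor r/5\rfloor$, in this order along the diagonal of $B$, with disjoint ranges of coordinates. Suppose first that $n\le s^3/6$. Choose $o\in B_1$, $x\in B_2$, $y\in B_3$ and $w\in B_0\cup B_4$. Join $o$ to $x,y,w$ by standard paths with the orders $123$, $231$, $312$. In each direction the four points have different coordinates, so the three paths meet only at $o$.

Now exchange two holes on this junction, as in \cite{LW}. Move the hole at $x$ to $w$, then the hole at $y$ to $x$, and then the hole at $w$ to $y$. Each move shifts everything else on its path back by one step. Following the three shifts, one finds the total permutation $(x\,y)(o\,o_\pm)$. Here $o_\pm=o\pm(0,0,1)$ is the first site on the way to $w$, with the plus sign for $w\in B_4$. The transposition $(x\,y)$ acts on $\psi_{xy}$ as $-1$, so (10) yields
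\begin{equation}
\|(1+R_{\{o,o_\pm\}})\psi_{xy}\|\le\sum\|h_{s'}h_{x''}e_b\|. \tag{12}
\end{equation}
The sum runs over at most $18r$ steps. In each step $b$ is the bond crossed, $x''$ is the new site of the moving hole, and $s'$ is the site of the resting one.

Square (12) and sum over $x,y,o,w$. A given triple $(b,x'',s')$ occurs at most $Cr^7$ times. Indeed $s'$ fixes one of the four points, the path through $b$ leaves $r^4$ choices for two others, and the last point has $r^3$ choices. So the right side gives at most $Cr^8n\langle K_B\rangle/t$.

On the left we use the fact that a spin cannot form a singlet with two partners. When $o_-,o,o_+$ are all occupied, the sum of the two spin exchanges is at least $-1$, so $\sum_\pm(1+R_{\{o,o_\pm\}})^2\ge2$. In every configuration these three sites are occupied for at least $s^3-3n\ge s^3/2$ choices of $o$. Hence
\[
s^6\sum_{x\in B_2,\,y\in B_3}f^2\le Cr^8n\langle K_B\rangle/t .
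\]
The set $B_2\times B_3$ holds a fixed fraction of all pairs. With (11) we get $n(n-1)\le Cr^2n\langle K_B\rangle/t$, which is (8).

If $n>s^3/6$, divide $B$ into at most $n/2$ rectangular pieces of bounded size. In every configuration at least $n/2$ pairs of holes share a piece. For $x,y$ in one piece, use (10) to move the hole from $x$ to a neighbor $x'$ of $y$ within the piece. Since $k_{\{x',y\}}\ge2t\,h_{x'}h_y$, this bounds $f(x,y)^2$ by $C\sum\langle k_b\rangle/t$, the sum being over the piece. Thus $K_B\ge cnt$, and (8) holds again.

We now fix the length scale. Put $\kappa=1/(10C_0)$, let $r$ be the largest even integer with $\Theta r^5\le\kappa t$, and set
\begin{equation}
\lambda_*=\Theta r^3/20,\qquad \lambda=\lambda_*/250. \tag{13}
\end{equation}
Until (22) we assume $\Theta\le\theta_0t$, with $\theta_0$ so small that $r$ is as large as we need. Then $\Theta r^5\ge\kappa t/2$, so $\lambda$ and $\lambda_*$ are of order $t/r^2$, and $z\le r^{-5}$. For small $c_1$, (3) implies $\epsilon\le\lambda$.

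On the Fock space of $B$ let
\[
H_B=K_B-4J\sum_{b\subset B}P_b+\frac U4\sum_{x\in B}d_x ,
\]
and let $Z_B^0$ be the trace of $e^{-\beta H_B}$ over the states without defects. We show that
\begin{equation}
{\rm Tr}\,e^{-\beta(H_B-\lambda_*\nu(B))}\le2Z_B^0. \tag{14}
\end{equation}
Fix a covering of $B$ by disjoint bonds. Counting all spin states, or using the product of singlets on this covering, gives
\[
\ln Z_B^0\ge\beta r^3\max(T\ln2,2J)\ge\beta r^3(0.62T+0.2J).
\]

With one hole and no other defect, (7) gives $K_B\ge10\Theta(\sum P_b-6r^2)$. So $H_B\ge6T\sum'P_b-60\Theta r^2$, where $\sum'$ runs over the covering. As $\frac12\ln(3+e^{-6})<0.55$, this sector contributes at most
\[
2r^3\exp(0.55r^3+60\beta\Theta r^2+\beta\lambda_*)\le Z_B^0\cdot2r^3\exp[-\beta\Theta(0.02r^3-60r^2)].
\]
This is below $Z_B^0/2$, because $\beta\Theta\ge1$.

In all other sectors with defects, $H_B-\lambda_*\nu(B)\ge7\Theta r^3$. Without double occupancy this follows from (8), which gives $K_B\ge10n\Theta r^3$. With double occupancy it follows from $U\ge tr^5$ and $\lambda_*r^3\le tr$. These sectors contribute at most $4^{r^3}e^{-7r^3}<1/2$, and (14) is proved.

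From (14) we deduce that defects are rare everywhere, even when they are attracted by a weak potential. Let $0\le u_x\le\lambda$, and let $\rho$ be the Gibbs state of $H'-\sum u_xq_x$. There is an absolute integer $m$ such that, for $L\ge4mr$,
\begin{equation}
\langle\nu(Q)\rangle_\rho\le C/r\qquad\hbox{for every cube $Q$ of side $mr$}. \tag{15}
\end{equation}

To prove this we compare $\rho$ with a state from which the defects near $Q$ have been removed. Let $Q'$ be the concentric cube of side $3mr$. Choose $0\le g_x\le1$ with $g=0$ on $Q$, $g=1$ outside the concentric cube of side $2mr$, and lattice Laplacian $|\Delta g|\le C/(mr)^2$. Divide $Q$ into $m^3$ cubes $B$ of side $r$. Replace the state on $Q$ by the product of the defect-free Gibbs states of the $H_B$. At each site outside $Q$ apply the channel with Kraus operators
\[
1-q_x+g_xq_x,\qquad(1-g_x^2)^{1/2}c^\dagger_{x\uparrow}h_x,\qquad(1-g_x^2)^{1/2}c_{x\downarrow}d_x .
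\]
The new state has $\langle h_x\rangle$ and $\langle d_x\rangle$ multiplied by $g_x^2$, and $\langle j_b^0\rangle$ multiplied by $g_xg_y$. Its free energy cannot be lower than that of $\rho$. We estimate the changes one by one.

(i) All the states involved are even, so the entropy of $\rho$ is at most the sum of the entropies of its restrictions to the cubes $B$ and to the outside of $Q$ \cite{AM}. By (14) and the Gibbs variational principle, the replacement lowers the sum of the free energies of the $H_B$ by at least $\lambda_*\langle\nu(Q)\rangle-m^3T\ln2$.

(ii) On a bond not contained in one of the cubes $B$, the value of $k_b$ falls by
\[
\langle t(1-g_x^2)q_x+t(1-g_y^2)q_y+(1-g_xg_y)j_b^0\rangle\ge t(g_y-g_x)\langle g_xq_x-g_yq_y\rangle .
\]
The right sides add up to $t\sum_xg_x(\Delta g)_x\langle q_x\rangle$. So these bonds raise the energy by at most $Ct(mr)^{-2}\langle\nu(Q')\rangle$.

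(iii) The on-site energy of a hole is at least $-2\lambda$, and that of a doubly occupied site is at least $U/4$. The on-site terms not counted in (i) therefore raise the energy by at most $2\lambda\langle\nu(Q')\rangle$.

(iv) The value of $P_b$ does not decrease on bonds outside $Q$. The exchange bonds that touch $Q$ and are not counted in (i) cost at most $CJm^3r^2$. Each term of $V_1$ lies between $\pm CJ\nu(X)$, so $V_1$ costs at most $CJ\langle\nu(Q')\rangle$. The terms $V_2+W$ cost at most $CJzm^3r^3$.

(v) By subadditivity applied to its isometric dilation, a channel lowers the entropy by at most the Shannon entropy of its Kraus outcomes. At a site $x\in Q'$ this is at most $6\langle q_x\rangle\ln r+2r^{-6}$, by comparison with the weights $1,r^{-6},r^{-6}$.

Together these give, with $C$ independent of $m$,
\begin{equation}
\lambda_*\langle\nu(Q)\rangle\le\Big[\frac{Ct}{m^2r^2}+2\lambda+C\Theta\ln r\Big]\langle\nu(Q')\rangle+Cm^3\Theta r^2. \tag{16}
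\end{equation}
Choose $Q$ to maximize $\langle\nu(Q)\rangle$, so that $\langle\nu(Q')\rangle\le27\langle\nu(Q)\rangle$. Fix $m$ large and then take $r$ large, so that $27$ times the bracket is below $3\lambda_*/4$. This proves (15).

We switch on $u$ gradually and apply (15) at each stage. If $u$ vanishes outside $p$ cubes of side $mr$, we obtain
\begin{equation}
\ln{\rm Tr}\,e^{-\beta(H'-\sum u_xq_x)}\le\ln Z+C\beta\lambda p/r. \tag{17}
\end{equation}

We come to the Peierls argument. Put $a=6\ln r$ and $\ell=\lceil r\ln^2r\rceil$. We may suppose that $L\ge10\ell$, since (22) below is trivial otherwise. Cut the lattice by coordinate planes into blocks with sides between $\ell$ and $2\ell$. Cut the time circle $[0,\beta]$ into equal slices of length $\tau$, with $r^2\ln^2r\le t\tau\le2r^2\ln^2r$. There are at least ten slices, since $\beta t\ge r^5$. A \emph{cell} is a block times a closed slice. The cells form a four-dimensional torus, and two cells are adjacent if their distance in the maximum norm is one.

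Expand ${\rm Tr}\,(\mathcal UO\mathcal U^\dagger e^{-\beta H'})$ in the off-diagonal part of $H'$ in the occupation basis. The result is an absolutely convergent sum over histories, with signed weights. Each jump conserves $N$ and changes a set of sites of bounded diameter. Each factor of $\mathcal UO\mathcal U^\dagger$ has norm one, changes $N$ by $\pm1$, and acts within a bounded distance of its site.

Call a cell \emph{bad} if its block contains a defect at some time in its slice, and \emph{good} otherwise. The \emph{source cells} lie in the first and last slices, in the blocks that contain or adjoin one of the four sites. There are at most $216$ of them. Form the connected components of the set of all bad cells and source cells, and let $Y$ be the union of those that contain source cells. Every cell outside $Y$ and adjacent to it is good.

Each component of $Y$ contains as many creation as annihilation operators of $O$. To see this, follow the charge $\sum_x(n_{x\uparrow}+n_{x\downarrow}-1)$ in the blocks that belong to the component at a given time. A jump that affects these blocks can otherwise involve only good cells, where the charge stays zero. A block that joins or leaves the component at the end of a slice has a good cell on one side, so it carries no charge. The charge can thus change only at the factors of $O$, and it must return to its initial value. Consequently only sets with $|Y|\ge D/2\ell$ contribute. The number of possible sets with $|Y|=n$ is at most $C^n$.

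Fix $Y$. The histories with this $Y$ are those in which the non-source cells of $Y$ are bad and the cells surrounding $Y$ are good. Select non-source cells of $Y$ at mutual distance at least $5$. We can select at least $(|Y|-216)/9^4$ of them. For the other non-source cells of $Y$ write $1_{\rm bad}=1-1_{\rm good}$, which produces at most $2^{|Y|}$ terms.

In the $i$th selected cell, with block $B_i$, decompose according to the first time $s_i$ at which $B_i$ contains a defect. Let $\Pi_i$ project on the states with no defect in $B_i$. If $s_i$ is the beginning of the slice, we insert $I_i=1-\Pi_i$. Otherwise defects are forbidden in $B_i$ during the slice up to $s_i$, we insert $I_i=-(1-\Pi_i)H'\Pi_i$, and we integrate over $s_i$. The latter operator acts within a bounded distance of $B_i$ and has norm at most $Ct\ell^3$.

At fixed $s_i$ the sum over histories is now the trace of a time-ordered product. Its factors are $\mathcal UO\mathcal U^\dagger$, the $I_i$, and propagators of $H'$ compressed to the states with no defect in the blocks where defects are forbidden at that time.

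To gain a small factor from each $I_i$ we use a time-dependent version of the imaginary gauge transformation of \cite{MS,KT}. Define
\[
\Phi_i=\min\Big\{1,\ \sum_x\big(1-{\rm dist}(x,B_i)/\ell\big)_+\,q_x\Big\},\qquad G(s)=a\sum_i\varphi_i(s)\Phi_i .
\]
Here $\varphi_i(s)=1-(s-s_i)/\tau$ for $s_i\le s<s_i+\tau$ modulo $\beta$, and $\varphi_i=0$ otherwise. We call $i$ \emph{active} during this interval. Let $\Lambda_i$ consist of the sites within $3\ell/2$ of $B_i$. The sets $\Lambda_i$ that are active at the same time are disjoint and at least $\ell$ apart.

Conjugate the state at time $s$ by $e^{-G(s)}$. This leaves the trace unchanged and commutes with the compressions. Since $\Phi_i=1$ on the range of $I_i$, the jump of $G$ at $s_i$ turns $I_i$ into $e^{-a}I_i$. Each factor of $\mathcal UO\mathcal U^\dagger$ meets at most one active $\Lambda_i$, so its norm becomes at most $e^a$. The generator $H'$ becomes
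\[
\mathcal A(s)=e^{-G}H'e^{G}-\frac a\tau\sum_{i\ \rm active}\Phi_i .
\]

We need a lower bound on the self-adjoint part ${\rm Re}\,\mathcal A$. When a defect crosses a bond, $G$ changes by at most $a/\ell$. In the self-adjoint part, $j_b^0$ is multiplied by the hyperbolic cosine of this change. So it is lowered by at most $t(a/\ell)^2(q_x+q_y)$.

The terms of $J\sum P_b$, $V_1$ and $V_2$ conserve $\nu(X)$. They are unchanged on $\nu(X)=0$. For other fixed values of $\nu(X)$ and of the occupations outside $X$, $G$ varies by at most $Ca/\ell$. So these terms are lowered by at most $CJ\nu(X)$. A term of $W$ has its norm multiplied by at most $e^a$.

Finally $\Phi_i\le\nu(\Lambda_i)$, and $6t(a/\ell)^2+CJ+a/\tau\le\lambda$ for large $r$. Hence
\begin{equation}
{\rm Re}\,\mathcal A(s)\ge H'-\sum_{i\ \rm active}\big[\lambda\nu(\Lambda_i)+Ce^aJz^2\ell^3\big]. \tag{18}
\end{equation}

We now apply H\"older's inequality for traces, which was used for frozen defect lines in \cite{G}. A time step of length $h$ is given the Schatten exponent $\beta/h$. In every unitarily invariant norm, $e^{X}$ is bounded by $e^{{\rm Re}X}$ \cite[Theorem IX.3.1]{B}. By the min-max principle, compression does not increase ${\rm Tr}\,e^{-\beta{\rm Re}\mathcal A}$. Letting $h\to0$, we find that the absolute value of our trace is at most
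\begin{equation}
e^{4a}\prod_i\big(e^{-a}\|I_i\|\big)\,\exp\Big(\frac1\beta\int_0^\beta\ln{\rm Tr}\,e^{-\beta{\rm Re}\mathcal A(s)}\,ds\Big). \tag{19}
\end{equation}
Each $\Lambda_i$ is covered by $C(\ell/r)^3$ cubes of side $mr$ and is active for a time $\tau$. By (17) and (18), the last factor in (19) is at most $Z$ times one factor
\begin{equation}
\exp\big(C\tau\lambda\ell^3r^{-4}+Ct\tau\ell^3e^az^3\big)\le\exp(Cr^{-1}\ln^8r)\le2 \tag{20}
\end{equation}
for each selected cell. After the integration over $s_i$, each selected cell therefore contributes at most
\begin{equation}
2e^{-a}(1+Ct\tau\ell^3)\le Cr^{-1}\ln^8r=:\eta. \tag{21}
\end{equation}
Summing over $Y$, and taking $r$ large, we obtain
\begin{equation}
|\langle O\rangle|\le r^{24}\sum_{n\ge D/2\ell}C^n\eta^{(n-216)/9^4}\le r^{25}e^{-D/\ell}. \tag{22}
\end{equation}
This is (4) for $\Theta\le\theta_0t$, with the stated values of $A$ and $\xi$.

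It remains to treat $\Theta>\theta_0t$. For large $U_0$ and small $c_1$, (3) then implies
\begin{equation}
U\ge24t,\qquad T\ge1600J,\qquad\epsilon\le T/2. \tag{23}
\end{equation}
Here we follow the method of Grover \cite{G}, adding only the entropy of the spins. Let $D\ge1$. One of the four factors of $O$ has no factor of the opposite kind at distance less than $D$. Otherwise the four could be paired at distances less than $D$. Passing to $O^\dagger$ if necessary, we take it to be a creation operator.

Expand in the hopping of the original $H$. Orient the time intervals of double occupancy forward and those of an empty site backward. Every creation of an electron starts exactly one oriented interval, and every annihilation ends exactly one. A hop thus joins an interval on one site to an interval on a neighboring site. The chosen factor starts a curve that ends at an annihilation factor of $O$ after $n\ge D$ hops.

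Fix this curve and sum over the rest of the history. At each time the set $S$ of sites on the curve is frozen, and the remaining sites evolve with their own Hubbard Hamiltonian. Their partition function is at most $2^{-|S|}Z$, as one sees by compressing $H$ to the states that are singly occupied on $S$. A hop of the curve has norm $t$ if it preserves the type of the interval, and $\sqrt2\,t$ if it changes it.

By H\"older's inequality, the weight of the curve divided by $Z$ is at most the product of these norms and of a factor $e^{-\Gamma s}$ for each interval of length $s$. The rate $\Gamma$ is
\[
\Gamma_h=\mu+T\ln2\quad\hbox{or}\quad\Gamma_d=U-\mu+T\ln2,
\]
according to the type. We integrate over the first $n$ lengths, which determine the last, and sum over the six neighbors at each hop. This gives
\begin{equation}
|\langle O\rangle|\le2\sum_{n\ge D}(1,1)\,\mathcal M^n\binom11,\qquad
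\mathcal M=6t\begin{pmatrix}1/\Gamma_h&\sqrt2/\Gamma_h\\ \sqrt2/\Gamma_d&1/\Gamma_d\end{pmatrix}. \tag{24}
\end{equation}
By (23), $\Gamma_h-6t\ge0.19T$ and $\Gamma_d-6t\ge U/4$. The product of these two exceeds $72t^2$, so the spectral radius of $\mathcal M$ is below one. The proof of (4) is complete.

Let us relate (3) to the doping $\delta=1-\langle N\rangle/M$. It is nonincreasing in $\mu$ and vanishes at $\mu=U/2$. For $T>0$ and $\mu<U/2$ it stays positive as $L\to\infty$. Otherwise the pressure would be constant on an interval of $\mu$. One translation invariant equilibrium state would then be a KMS state \cite{AM} of two different dynamics, which is impossible. Since (3) allows all $\mu\in[6t,U/2]$, the decay (4) holds at every $T>0$ on an interval of densities around half filling.

For $0<\epsilon\le6t$ there is also a quantitative relation. A fully polarized state is a free Fermi gas of holes with energies at most $t|k|^2-\epsilon$. So for large $L$ the free energy per site is at most $-c\,\epsilon^{5/2}t^{-3/2}$. On the other hand, (6) gives $H\ge-\epsilon(M-N)-CJM$, and the entropy per site is at most $\ln4$. Hence, for every $T$ and in the limit $T\to0$,
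\begin{equation}
\epsilon\,\delta\ge c\,\epsilon^{5/2}t^{-3/2}-C\Theta. \tag{25}
\end{equation}

This has two consequences. First, for small $\Theta/t$, (15) gives $\delta\le C(\Theta/t)^{4/5}$ throughout the domain (3). Once $\epsilon$ exceeds $Ct^{3/5}\Theta^{2/5}$, (25) gives the much larger value $\delta\ge c(\Theta/t)^{3/5}$. Apart from the constant $c_1$, the domain (3) is therefore the whole dilute regime.

Second, let $\delta_0=\liminf_{L\to\infty}\lim_{T\to0}\delta$ be the ground-state doping at a given $\mu\in[0,U/2]$. By (25), $\epsilon\le Ct^{3/5}(t\delta_0^{5/3}+J)^{2/5}$. So (3) holds, and there is no ODLRO at this chemical potential, whenever $U\ge U_0t$ and
\begin{equation}
T\ge C\,(t\,\delta_0^{5/3}+t^2/U). \tag{26}
\end{equation}
For $t/U\ll\delta_0\ll1$ this threshold lies far below both the Fermi energy $t\delta_0^{2/3}$ of the holes and their total kinetic energy per site $t\delta_0$. We stress that $\delta_0$ is not the doping at the temperature $T$. Heating at fixed $\mu$ expels the holes, and this is the mechanism behind (26).

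In summary, for the strongly repulsive Hubbard model on the cubic lattice we have proved exponential decay of all pair correlations, and a volume-independent bound on $\rho_2$, in the domain (3). The domain includes all temperatures and densities different from one. For $T\gg t^2/U$ it includes chemical potentials at which the ground state is doped. The proof uses neither a clustering hypothesis nor any information on the spins, so it applies in an antiferromagnetic phase as well. In this domain it establishes the conclusion of \cite{SZ} and extends it from on-site pairs to all pairs. The constants are far from optimal. The result says nothing about the hole-rich phase beyond (3), or about $U<0$.

\end{document}
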